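\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Rational numerical radius interpolation]{Rational Interpolation and Approximation in the Numerical Radius Unit Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

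\begin{abstract}
We consider Nevanlinna--Pick interpolation by holomorphic $d\times d$ matrix functions of numerical radius at most one. Ahmed, Bhowmik, Das and Sau recently showed that non-extremal problems have $\nu$-inner solutions. We prove that every solvable $N$-point problem, extremal or not, has a \emph{rational} $\nu$-inner solution, of McMillan degree at most $Nd(2d-1)$. It also has a rational solution of degree at most $(N-1)d(2d-1)$, and this second bound is attained for every $d$ and every set of nodes.

Two finite solvability criteria follow. The first holds for all $d$ and involves polynomials of degree at most $(N-1)\binom d2$, which is again optimal. The second, for $d=2$, is an explicit system of linear matrix inequalities.

Finally, we obtain a Carath\'eodory approximation theorem with rational approximants and a rate, and we show that every $\nu$-Schur function has the isometric Choi--Li-type representation anticipated by those authors.
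\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorem of Pick and Nevanlinna \cite{Pick,Nev} is finite in two respects. One $N\times N$ matrix decides whether $N$ values can be interpolated by a Schur function on the unit disk $\D$, and when they can, a Blaschke product of degree at most $N$ does it. Carath\'eodory's approximation theorem \cite{Car} is a consequence. All of this persists for $d\times d$ matrix functions bounded in the operator norm, with rational inner functions of McMillan degree at most $Nd$; see \cite{AM,BGR}. Under other convex constraints even rationality can fail: Megretski \cite{Meg} found a structured matrix problem with rational data whose unique optimal solution is not rational.

This paper concerns the numerical radius $\nu(T)=\max_{\|x\|=1}|\langle Tx,x\rangle|$ on the $d\times d$ matrices $M_d$. Given distinct $\lambda_1,\dots,\lambda_N\in\D$ and $W_1,\dots,W_N\in M_d$, one looks for a holomorphic $F:\D\to M_d$ with
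\begin{equation}\label{eq:IP}
F(\lambda_j)=W_j\quad(1\le j\le N),\qquad \|F\|_{\nu,\infty}:=\sup_{z\in\D}\nu(F(z))\le1 .
\end{equation}
The problem was introduced by Ahmed, Bhowmik, Das and Sau \cite{ABDS}. They call a function with $\|F\|_{\nu,\infty}\le 1$ a \emph{$\nu$-Schur function}, and call it \emph{$\nu$-inner} if almost all its values on the unit circle $\T$ are extremal numerical contractions (Definition~\ref{def:inner}). They showed that the natural Pick matrices do not decide solvability, and gave two criteria, each involving an infinite-dimensional search \cite[Theorems 4.3 and 4.5]{ABDS}. They proved that a problem having a solution of norm less than one has $\nu$-inner solutions, and deduced that $\nu$-inner functions are dense in the $\nu$-Schur class \cite[Theorems 5.9 and 5.10]{ABDS}. These solutions come from a Baire category argument, which gives no boundary regularity and does not cover extremal problems. Earlier explicit results concern two-point problems in special subspaces: the antidiagonal $2\times2$ matrices give a convex complex ellipsoid and the traceless ones give the minimal ball of $\C^3$, whose complex geodesics are described in \cite{JPZ} and \cite{PY}.

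Our main result, Theorem~\ref{thm:main}, is that \emph{every solvable problem \eqref{eq:IP} has a rational $\nu$-inner solution of McMillan degree at most $Nd(2d-1)$}. It rests on Theorem~\ref{thm:rational}, which provides a rational solution, not necessarily $\nu$-inner, of degree at most
\begin{equation}\label{eq:bound}
(N-1)\,d(2d-1).
\end{equation}
The bound \eqref{eq:bound} is exact. For every $d$ and every choice of nodes, Theorem~\ref{thm:sharp} constructs a problem whose only solution has this degree. So the degree grows quadratically in $d$, whereas for the operator norm it grows linearly. Theorem~\ref{thm:Car} is the resulting rational form of Carath\'eodory's theorem.

Rationality makes solvability a finite-dimensional question. In Theorem~\ref{thm:criterion} the unknown $H^\infty$ functions of \cite[Theorem 4.3]{ABDS} are replaced by quotients of polynomials of degree at most $(N-1)\binom d2$, and this degree cannot be lowered. For $d=2$, Theorem~\ref{thm:LMI} reduces solvability to linear matrix inequalities of Pick type.

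We also settle a question on factorization. In analogy with a dilation theorem of Choi and Li \cite{CL}, it is shown in \cite[Theorem 3.12]{ABDS} that a $\nu$-Schur function can be written as
\begin{equation}\label{eq:CL}
F=\mathcal V^*\begin{bmatrix}0&2G\\0&0\end{bmatrix}\mathcal V,\qquad \mathcal V=\frac1{\sqrt2}\begin{bmatrix}\Phi_1^*\\ \Phi_2\end{bmatrix},
\end{equation}
with $G,\Phi_1,\Phi_2$ holomorphic and $G,\mathcal V$ contractive. The authors expect that $\mathcal V$ can be taken isometric on $\T$, and prove it when $\|F\|_{\nu,\infty}<1$. Theorem~\ref{thm:isometry} proves it in general.

The central observation is algebraic. On $\T$, the optimality conditions linking an interpolant $F$ to a dual function $k$ contain a Sylvester equation. Solving it expresses $F^*$ rationally in terms of $F$ and $k$, which continues $F$ across the circle and locates its poles. The surrounding ideas have known sources. Reflecting an analytic disk together with its dual goes back to Webster \cite{Web} and Lempert \cite{Lem}. We select an interpolant by an entropy functional, as is done for the operator norm in \cite{BGL,BLN}. The dual block matrix appears in the work of Friedland and Li \cite{FL}. The last step in the proof of Theorem~\ref{thm:rational} adapts the fact that the central path of a semidefinite program ends at a solution of maximal rank \cite{GS}.

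Two questions remain open. For $d\ge3$ we do not know whether solvability can be expressed by finitely many linear matrix inequalities. For $d\ge2$ we locate the best degree bound for $\nu$-inner solutions only between $(N-1)d(2d-1)$ and $Nd(2d-1)$.

\section{A reflection formula for Ando completions}\label{sec:reflection}

We write $H^p$ for the Hardy spaces of scalar, vector or matrix functions, and identify their elements with boundary functions. Integrals are over $\T$ with respect to normalized Lebesgue measure. A \emph{Schur function} is an element of $H^\infty$ with operator norm at most one. It is convenient to allow repeated nodes.

\begin{definition}
Let $b$ be a finite Blaschke product of degree $N\ge1$ and let $F_0\in H^\infty$ be $M_d$-valued. A \emph{solution} of the \emph{$N$-point problem} $(b,F_0)$ is a $\nu$-Schur function in $F_0+bH^\infty$.
\end{definition}

If $b$ has simple zeros $\lambda_j$, this is \eqref{eq:IP} with $W_j=F_0(\lambda_j)$. For $T,K\in M_d$ and Hermitian $L,w\in M_d$, put
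\[
\sA(T,L)=\begin{bmatrix}L&T\\T^*&2I-L\end{bmatrix},\qquad
\sB(K,w)=\begin{bmatrix}w&-K^*\\-K&w\end{bmatrix}.
\]
The pairing of these matrices does not depend on $L$:
\begin{equation}\label{eq:pairing}
\tr\big(\sA(T,L)\sB(K,w)\big)=2\tr w-2\re\tr(TK).
\end{equation}

\begin{proposition}[Ando \cite{Ando}]\label{prop:Ando}
We have $\nu(T)\le1$ if and only if $\sA(T,L)\succeq0$ for some Hermitian $L$.
\end{proposition}

Such an $L$ is called an \emph{Ando completion} of $T$. It satisfies $0\preceq L\preceq 2I$ and $\sA(T,L)\preceq4I$.

For $(T,K,t)\in M_d\times M_d\times\C$, set $X=tI+TK$ and $Y=tI+KT$. These two matrices have the same eigenvalues $\mu_1,\dots,\mu_d$. The symmetric functions
\[
p=\prod_i\mu_i,\qquad q=\prod_{i<j}(\mu_i+\mu_j)
\]
are polynomials in $(T,K,t)$, homogeneous in $(K,t)$ of degrees $d$ and $\binom d2$. Since $\prod_{i,j}(\mu_i+\mu_j)=2^dpq^2$, the Sylvester equation
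\begin{equation}\label{eq:Sylvester}
XV+VY=2I
\end{equation}
has a unique solution $V$ wherever $pq\ne0$. It is a rational function of $(T,K,t)$. Define
\[
\cL=XV,\qquad \cR=VYKV .
\]
Both $\cL$ and $\cR$ are unchanged when $(K,t)$ is multiplied by a nonzero scalar.

\begin{lemma}\label{lem:reflect}
Suppose that $L\succ0$, $w\succ0$ and $\sA(T,L)\sB(K,w)=tI$ with $t$ real. Then $X=Lw$, $Y=w(2I-L)$, the $\mu_i$ are positive, and
\[
L=\cL(T,K,t),\qquad T^*=\cR(T,K,t).
\]
\end{lemma}

\begin{proof}
The $(1,1)$ block of the product gives $X=Lw$, so the $\mu_i$ are positive. The adjoint of the $(2,2)$ block gives $Y=w(2I-L)$. Hence $w^{-1}$ solves \eqref{eq:Sylvester}, so that $V=w^{-1}$, $L=XV$ and $2I-L=VY$. The $(2,1)$ block reads $T^*w=(2I-L)K$, that is, $T^*=VYKV$.
\end{proof}

The number $d(2d-1)=d+4\binom d2$ comes from the denominator $pq^4$ in the next lemma.

\begin{lemma}\label{lem:denominator}
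The following are polynomials in $(T,K,t)$: the entries of $q\cL$, the product of $pq^2$ with any minor of $V$, and the product of $pq^4$ with any minor of $\cR$.
\end{lemma}

\begin{proof}
These rational functions are holomorphic where $pq\ne0$. Let $\Delta$ be the discriminant of the characteristic polynomial of $TK$. Near a point where $\Delta\neq0$, the eigenvalues $\mu_i$ and the rank-one spectral projections $P_i$ of $X$ and $Q_i$ of $Y$ are holomorphic, and
\[
V=\sum_{i,j}\frac{2}{\mu_i+\mu_j}P_iQ_j,\qquad
VY=2I-\cL=\sum_iP_iQ_i+\sum_{i\ne j}\frac{2\mu_j}{\mu_i+\mu_j}P_iQ_j .
\]
So $q\cL$ is holomorphic there. If matrices $A_\alpha$ have rank at most one, each minor of $A+\sum c_\alpha A_\alpha$ is affine in each $c_\alpha$ separately. Therefore $pq^2$ times a minor of $V$, and $q^2$ times a minor of $VY$, are holomorphic there too. By the Cauchy--Binet formula, so is $pq^4$ times a minor of $(VY)KV$.

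It remains to consider the set $\{pq=\Delta=0\}$. The nonzero polynomial $\Delta$ does not involve $t$, while $pq$ has constant leading coefficient in $t$. Thus they have no common factor, and this set has codimension at least two. A rational function that is holomorphic off such a set is a polynomial.
\end{proof}

\section{Rationality and factorization of $\nu$-Schur interpolants}

\subsection{Degrees and spectral factors}
The \emph{McMillan degree} $\deg F$ of a rational matrix function is the sum, over the points of the Riemann sphere, of the largest order of a pole of a minor of $F$. It is unchanged by M\"obius substitutions and by passing to $F^\sim(z)=F(1/\bar z)^*$, which equals $F^*$ on $\T$. By Kronecker's theorem, for $F=\sum F_jz^j\in H^\infty$ it equals the rank of the block Hankel matrix $[F_{i+j-1}]_{i,j\ge1}$; see \cite{BGR,Pel}. In particular, a bound on the degree survives bounded locally uniform limits.

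For a finite Blaschke product $\theta$ with zeros $\alpha_1,\dots,\alpha_e$, put $\pi_\theta(z)=\prod_j(1-\bar\alpha_jz)$. Up to a unimodular constant,
\begin{equation}\label{eq:pi}
|\pi_\theta|^2\,\bar\theta=\bar z^{\,e}\pi_\theta^2\quad\text{on }\T .
\end{equation}
Comparing Fourier coefficients gives the following.

\begin{lemma}\label{lem:trig}
If $g$ and $g^*$ both belong to $\bar\theta H^1$, then $|\pi_\theta|^2g$ is a trigonometric polynomial of degree at most $\deg\theta$.
\end{lemma}

We use the Wiener--Masani and matrix Fej\'er--Riesz theorems in the following form; see \cite{RR} or \cite[Theorem 3.3 and Remark 3.4]{ABDS}. Transposition gives the factorization in the other order.

\begin{theorem}\label{thm:spectral}
Let $\Delta\succeq0$ be a bounded matrix function on $\T$ with $\log\det\Delta\in L^1$. Then $\Delta=\Phi\Phi^*$, where $\Phi\in H^\infty$ is square and $\det\Phi$ is outer. If $\Delta\succeq cI$ with $c>0$, then $\Phi^{-1}\in H^\infty$. If in addition $\Delta$ is a trigonometric polynomial of degree at most $m$, then $\Phi$ is a polynomial of degree at most $m$.
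\end{theorem}

\subsection{The central interpolant}
After an automorphism of the disk we may assume that
\[
b=z\beta,\qquad n:=\deg\beta=N-1 .
\]

\begin{proposition}\label{prop:central}
Let $\|F_0\|_{\nu,\infty}<1$. There are $F\in F_0+bH^\infty$, $k\in\bar\beta H^\infty$, bounded Hermitian functions $L,w$ on $\T$, and $c>0$ such that, almost everywhere,
\[
\sA(F,L)\succeq cI,\qquad \sA(F,L)\,\sB(k,w)=I .
\]
\end{proposition}

\begin{proof}
\textsf{Step 1: a convex function on $M_d$.} Put
\[
\phi(K)=\min\big\{2\tr w-\log\det\sB(K,w):\ \sB(K,w)\succ0\big\}.
\]
The expression in braces is jointly convex in $(K,w)$. As a function of $w$ it has positive definite Hessian, and it tends to $+\infty$ at infinity and at the boundary of its domain. So the minimizer $w(K)$ is unique and smooth in $K$, and $\phi$ is smooth and convex. Also $\phi(\omega K)=\phi(K)$ for $\omega\in\T$.

Stationarity in $w$ says that the diagonal blocks of $\sB(K,w(K))^{-1}$ add up to $2I$. Hence this inverse has the form $\sA(T(K),L(K))$. Differentiating $\phi$ in a direction $\kappa$ gives
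\begin{equation}\label{eq:gradient}
d\phi_K(\kappa)=2\re\tr(T(K)\kappa).
\end{equation}
Since $\|T(K)\|\le2$, the function $\phi$ is Lipschitz.

\smallskip
\noindent\textsf{Step 2: minimization.} Consider
\[
\mathcal J(k)=\int\big(\phi(k)-2\re\tr(F_0k)\big),\qquad k\in\bar\beta H^1 .
\]
Fix $r\in(\|F_0\|_{\nu,\infty},1)$. If $L'$ is an Ando completion of $F_0(\zeta)/r$, then $\sA(F_0(\zeta),rL'+(1-r)I)\succeq(1-r)I$. By \eqref{eq:pairing}, with $\sB=\sB(k,w(k))$, the integrand is at least
\[
(1-r)\tr\sB-\log\det\sB\ \ge\ \tfrac{1-r}2\tr\sB-C\ \ge\ \tfrac{1-r}2\|k\|-C,
\]
where $C$ depends only on $r$ and $d$. So if $\bar\beta h_j$ is a minimizing sequence, then $h_j$ is bounded in $H^1$, and we may assume that $h_j\to h\in H^1$ locally uniformly in $\D$.

The integral $\int\tr(F_0\bar\beta h_j)$ is the sum of the residues of $\tr(F_0h_j)/b$ in $\D$, so it converges to $\int\tr(F_0\bar\beta h)$. Jensen's inequality gives $\int\phi(h_j(\rho\,\cdot))\le\int\phi(h_j)$ for $\rho<1$. Letting $j\to\infty$ and then $\rho\to1$, we get $\int\phi(h)\le\liminf\int\phi(h_j)$. Therefore $k=\bar\beta h$ minimizes $\mathcal J$.

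Put $F=T(k)$, $L=L(k)$ and $w=w(k)$. By \eqref{eq:gradient} and dominated convergence, $\int\tr((F-F_0)\kappa)=0$ for every $\kappa\in\bar\beta H^1$. This means that $F-F_0\in z\beta H^\infty$.

\smallskip
\noindent\textsf{Step 3: boundedness.} Lemma~\ref{lem:reflect} with $t=1$ gives $2\tr w=\tr X+\tr Y=2\tr(I+Fk)$. Thus $\tr w$ is a real function in $\bar\beta H^1$, and it is bounded by Lemma~\ref{lem:trig}. Hence the positive matrix $\sB(k,w)$ is bounded. It follows that $k\in\bar\beta H^\infty$ and that $\sA(F,L)=\sB(k,w)^{-1}$ is bounded below.
\end{proof}

\begin{proposition}\label{prop:central-rational}
Let $F,L$ be as in Proposition~\ref{prop:central}. There are finite Blaschke products $\theta$ and $\sigma$, of degrees $nd(2d-1)$ and $n\binom d2$, such that $L\in\bar\sigma H^\infty$ and every minor of $F^*$ lies in $\bar\theta H^\infty$. Consequently $F$ and $L$ are rational, and $\deg F\le nd(2d-1)$.
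\end{proposition}

\begin{proof}
The triple $\tau=(F,\beta k,\beta)$ has entries in $H^\infty$. By Lemma~\ref{lem:reflect} and homogeneity, $L=\cL(\tau)$ and $F^*=\cR(\tau)$ on $\T$. Since $L\succeq cI$ and $w\succeq\frac14I$, the eigenvalues of $I+Fk=Lw$ are at least $c/4$. So in the identity
\[
q(\tau)=\beta^{\binom d2}\,q(F,k,1)
\]
the last factor is real and bounded below by a positive constant. By Lemma~\ref{lem:trig} that factor is rational without poles on $\T$. Thus $q(\tau)\in H^\infty$ is rational, has no zeros on $\T$, and has winding number $n\binom d2$. It is therefore the product of a Blaschke product $\sigma$ of that degree and an invertible element of $H^\infty$. In the same way, $p(\tau)$ is the product of a Blaschke product $\sigma'$ of degree $nd$ and an invertible element.

Lemma~\ref{lem:denominator} now gives the first assertion with $\theta=\sigma'\sigma^4$, and Lemma~\ref{lem:trig} gives rationality. All poles of $F^\sim$ lie in $\D$, and $\theta$ times any minor of $F^\sim$ is holomorphic there. Hence $\deg F\le\deg\theta$.
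\end{proof}

\subsection{Rational solutions of arbitrary solvable problems}

\begin{theorem}\label{thm:rational}
Every solvable $N$-point problem $(b,F_0)$ has a solution $F$ with the following properties.
\begin{enumerate}
\item[\bf(R1)] $F$ is rational and $\deg F\le(N-1)d(2d-1)$.
\item[\bf(R2)] There are a scalar polynomial $s$ without zeros in $\D$ and $M_d$-valued polynomials $P,Q$, all of degree at most $(N-1)\binom d2$, and a Schur function $G$, such that
\[
s^2F=PGQ\ \text{ in }\D,\qquad PP^*+Q^*Q=2|s|^2I\ \text{ on }\T .
\]
\item[\bf(R3)] There is a rational function $L$ such that, for almost every $\zeta\in\T$, the matrix $L(\zeta)$ is an Ando completion of $F(\zeta)$ and
\[
\ran\sA(F(\zeta),L')\subseteq\ran\sA(F(\zeta),L(\zeta))
\]
for every Ando completion $L'$ of $F(\zeta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $m=(N-1)\binom d2$. The statement is invariant under composition with automorphisms of $\D$; in (R2) one multiplies $s,P,Q$ by the $m$th power of the denominator of the automorphism. So assume that $b=z\beta$ and that $F_0$ is itself a solution. Take $0<r_j\uparrow1$. Applying Propositions~\ref{prop:central} and~\ref{prop:central-rational} to $r_jF_0$ gives $F_j,L_j,k_j,w_j,\theta_j,\sigma_j$. Write $\sA_j=\sA(F_j,L_j)$ and $s_j=\pi_{\sigma_j}$.

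\smallskip
\noindent\textsf{Proof of (R1).} The polynomials $\pi_{\theta_j}$ and $s_j$ have bounded degrees and coefficients, and equal $1$ at the origin. By Lemma~\ref{lem:trig}, $|\pi_{\theta_j}|^2F_j$ and $|s_j|^2L_j$ are uniformly bounded trigonometric polynomials of bounded degree. Pass to a subsequence along which all these coefficients converge. Then $F_j\to F$ and $L_j\to L$ on $\T$ outside a finite set, with $F$ and $L$ rational and $\sA(F,L)\succeq0$. By bounded convergence, $F\in H^\infty$ and $F_j\to F$ locally uniformly in $\D$. Hence $F$ is a solution, and it inherits the degree bound.

\smallskip
\noindent\textsf{Proof of (R2).} By Theorem~\ref{thm:spectral},
\[
|s_j|^2L_j=P_jP_j^*,\qquad |s_j|^2(2I-L_j)=Q_j^*Q_j,
\]
with polynomials $P_j,Q_j$ of degree at most $m$ that are invertible in $H^\infty$. Since $\sA_j\succeq0$, the function $G_j=s_j^2P_j^{-1}F_jQ_j^{-1}$ is a Schur function. Let $s,P,Q,G$ be limits along a further subsequence. As $s(0)=1$, Hurwitz's theorem shows that $s$ has no zeros in $\D$.

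\smallskip
\noindent\textsf{Proof of (R3).} Put $g_j=2\tr w_j-2\re\tr(r_jFk_j)$. Every Ando completion $L'$ of $F(\zeta)$ is also one of $r_jF(\zeta)$, and by \eqref{eq:pairing}
\[
g_j(\zeta)=\tr\big(\sA(r_jF(\zeta),L')\,\sA_j(\zeta)^{-1}\big).
\]
Consequently $g_j\ge0$ and
\begin{equation}\label{eq:dominate}
\sA(r_jF(\zeta),L')\preceq g_j(\zeta)\,\sA_j(\zeta).
\end{equation}
Now $r_jF-F_j\in bH^\infty$ and $k_j\in\bar\beta H^\infty$, so $\int\tr((r_jF-F_j)k_j)=0$. Therefore $\int g_j=\int\tr(\sA_j\sA_j^{-1})=2d$. By Fatou's lemma, $C(\zeta)=\liminf g_j(\zeta)$ is finite almost everywhere. Passing to the limit in \eqref{eq:dominate} gives $\sA(F(\zeta),L')\preceq C(\zeta)\sA(F(\zeta),L(\zeta))$, which implies the inclusion of ranges.
\end{proof}

By rescaling, arbitrary data have a rational interpolant of minimal norm $\|\cdot\|_{\nu,\infty}$ and of degree at most \eqref{eq:bound}.

\subsection{Isometric factorization of $\nu$-Schur functions}
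We need a comparison principle for singular weights, of the kind studied by Douglas \cite{Dou}. We include the proof.

\begin{lemma}\label{lem:compare}
Let $\Psi\in H^\infty$ have $d$ columns, and let $\Delta$ be a bounded $M_d$-valued function with $\Delta\succeq\Psi^*\Psi$ and $\ker\Delta=\ker\Psi$ almost everywhere. Then $\Delta=\Phi^*\Phi$ and $\Psi=S\Phi$, where $S$ is a Schur function and $\Phi\in H^\infty$ is of size $r\times d$ and has rank $r$ almost everywhere.
\end{lemma}

\begin{proof}
The case $\Psi=0$ is trivial. Otherwise take the inner--outer factorization $\Psi=\Psi_i\Psi_o$, so that $\Psi_i$ is isometric and $\Psi_o$ is $r\times d$ of rank $r$, almost everywhere. The hypotheses give $\Delta=\Psi_o^*C\Psi_o$ with a measurable $C$ satisfying
\[
I\preceq C\preceq\|\Delta\|_\infty(\Psi_o\Psi_o^*)^{-1}.
\]
The determinant of $\Psi_o\Psi_o^*$ is the sum of the squared moduli of the maximal minors of $\Psi_o$, so its logarithm is integrable. By Theorem~\ref{thm:spectral}, $C^{-1}=\Gamma\Gamma^*$ for a Schur function $\Gamma$ with outer determinant. Then $\Phi=\Gamma^{-1}\Psi_o$ belongs to the Smirnov class and satisfies $\Phi^*\Phi=\Delta$, so $\Phi\in H^\infty$. Take $S=\Psi_i\Gamma$.
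\end{proof}

\begin{theorem}\label{thm:isometry}
Every $\nu$-Schur function can be written as $F=\Phi_1G\Phi_2$, where $\Phi_1,\Phi_2,G\in H^\infty$ are $M_d$-valued, $G$ is a Schur function, and
\[
\Phi_1\Phi_1^*+\Phi_2^*\Phi_2=2I\quad\text{almost everywhere on }\T .
\]
Equivalently, \eqref{eq:CL} holds with $\mathcal V$ isometric almost everywhere on $\T$.
\end{theorem}

\begin{proof}
By \cite[Corollary 3.9]{ABDS}, we have $F=\Psi_1G_0\Psi_2$ with $M_d$-valued $H^\infty$ factors, $\|G_0\|_\infty\le1$ and $\Psi_1\Psi_1^*+\Psi_2^*\Psi_2\preceq2I$ on $\T$. Solving $\Psi_2x=0$ over the quotient field of $H^\infty$ and clearing denominators, we find a Schur function $\Xi$ with $\ran\Xi=\ker\Psi_2$ almost everywhere. Let $\Pi(\zeta)$ be the orthogonal projection onto $\ker\Psi_2(\zeta)$.

Let $L(\zeta)$ be the largest positive semidefinite matrix that is dominated by $2I-\Psi_2^*\Psi_2$ and has range in $\ran[\Psi_1\ \ \Xi]$. This is a shorted operator \cite{AT}. It is given by a generalized Schur complement, so it is measurable in $\zeta$. Both $\Psi_1\Psi_1^*$ and $2\Pi$ satisfy the two constraints, so $L\succeq\Psi_1\Psi_1^*$ and $L\succeq2\Pi\succeq\Xi\Xi^*$.

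It follows that $\Psi_2^*\Psi_2\preceq2I-L\preceq2(I-\Pi)$. Lemma~\ref{lem:compare} gives $2I-L=\Phi_2^*\Phi_2$ and $\Psi_2=S_2\Phi_2$ with $S_2$ a Schur function.

It also follows that $L$ dominates $\frac12[\Psi_1\ \ \Xi][\Psi_1\ \ \Xi]^*$ and has the same range. The transposed form of the lemma gives $L=\Phi_1\Phi_1^*$ and $\Psi_1=\Phi_1S_1$, with $S_1\in H^\infty$ and $\Phi_1$ injective almost everywhere. Since $\Phi_1(I-S_1S_1^*)\Phi_1^*=L-\Psi_1\Psi_1^*\succeq0$, the function $S_1$ is contractive. Put $G=S_1G_0S_2$, and pad the three factors with zeros to make them square.
\end{proof}

\section{Finite solvability criteria}

We use the matrix Pick theorem \cite{AM,BGR}: matrices $G_j$ of a common rectangular size are the values at the points $\lambda_j$ of a Schur function if and only if
\begin{equation}\label{eq:Pick}
\left[\frac{I-G_iG_j^*}{1-\lambda_i\bar\lambda_j}\right]_{i,j=1}^N\succeq0 .
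\end{equation}

\subsection{Solvability criterion via polynomials of bounded degree}

\begin{theorem}\label{thm:criterion}
Problem \eqref{eq:IP} is solvable if and only if there are a scalar polynomial $s$ without zeros in $\D$ and $M_d$-valued polynomials $P,Q$, all of degree at most $(N-1)\binom d2$, and matrices $G_1,\dots,G_N\in M_d$, such that
\begin{enumerate}
\item[\bf(C1)] $s(\lambda_j)^2W_j=P(\lambda_j)G_jQ(\lambda_j)$ for every $j$;
\item[\bf(C2)] the Pick condition \eqref{eq:Pick} holds;
\item[\bf(C3)] $PP^*+Q^*Q=2|s|^2I$ on $\T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is (R2). Conversely, choose a Schur function $G$ with $G(\lambda_j)=G_j$. By (C3) the rational functions $P/s$ and $Q/s$ belong to $H^\infty$. The function $F=PGQ/s^2$ interpolates the data, and $PP^*/|s|^2$ is an Ando completion of $F$ almost everywhere on $\T$. So $F$ is $\nu$-Schur.
\end{proof}

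For $d=1$ the polynomials are constant and we recover Pick's theorem. In general, the Tarski--Seidenberg theorem shows that the solvable data form a semialgebraic set.

\subsection{Solvability criterion via linear matrix inequalities}
Let $d=2$ and $J=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. Every $M\in M_2$ satisfies
\begin{equation}\label{eq:adj}
M+JM^\tp J^*=(\tr M)I .
\end{equation}
This identity lets one function play the part of both outer factors. We combine it with a weighted Nehari argument in the manner of Cotlar and Sadosky \cite{CS}. Below, a bar over a matrix denotes entrywise conjugation.

\begin{theorem}\label{thm:LMI}
Let $d=2$, let $b$ be the Blaschke product with zeros $\lambda_1,\dots,\lambda_N$, and put $D=\diag\big(b'(\lambda_j)W_jJ\big)_{j=1}^N$. Problem \eqref{eq:IP} is solvable if and only if there is a positive semidefinite matrix $Z=[Z_{ij}]_{i,j=1}^N$, with $2\times2$ blocks, such that
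\begin{equation}\label{eq:LMI}
\left[\frac{2-\tr Z_{ij}}{1-\lambda_i\bar\lambda_j}\right]\succeq0
\quad\text{and}\quad
\begin{bmatrix}\widehat Z&D\\ D^*&\overline{\widehat Z}\end{bmatrix}\succeq0,
\quad\text{where }\ \widehat Z=\left[\frac{Z_{ij}}{1-\lambda_i\bar\lambda_j}\right].
\end{equation}
\end{theorem}

\begin{proof}
For $f,g\in H^2(\C^2)$, let $x,y\in\C^{2N}$ have blocks $x_j=f(\lambda_j)/b'(\lambda_j)$ and $y_j=g(\lambda_j)/b'(\lambda_j)$. All pairs $x,y$ arise in this way. If $F\in H^\infty$ takes the values $W_j$, the residue theorem gives
\begin{equation}\label{eq:residue}
\int f^\tp FJg\;z\bar b=x^\tp Dy .
\end{equation}
The functions $e_j=b/(z-\lambda_j)$ span $H^2\ominus bH^2$, and $\langle e_i,e_j\rangle=(1-\lambda_i\bar\lambda_j)^{-1}$. Let $A\in H^\infty$ be of size $2\times r$ with $Z_{ij}=A(\lambda_i)A(\lambda_j)^*$. The orthogonal projection of $A^\tp f$ onto $(H^2\ominus bH^2)\otimes\C^r$ is $f_A=\sum_je_jA(\lambda_j)^\tp x_j$, because the two functions agree at the nodes. Hence $\|f_A\|_2^2=x^\tp\widehat Z\bar x$. The second inequality in \eqref{eq:LMI} is thus equivalent to
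\begin{equation}\label{eq:Hankel}
|x^\tp Dy|\le\|f_A\|_2\|g_A\|_2\quad\text{for all }f,g\in H^2(\C^2).
\end{equation}

\smallskip
\noindent\textsf{Necessity.} Any $Z$ as in the statement has $\tr Z_{jj}\le2$. By scaling and compactness, we may therefore assume that the problem has a solution of norm less than one. Take $F,L$ from Proposition~\ref{prop:central}, undoing the automorphism used there. Since $\det X=\det Y$, Lemma~\ref{lem:reflect} gives $\det L=\det(2I-L)$. For $2\times2$ matrices this says that $\tr L=2$.

Write $L=AA^*$ with $A$ invertible in $H^\infty$. By \eqref{eq:adj}, $2I-L=(A^\tp J^*)^*(A^\tp J^*)$. As $\sA(F,L)\succeq0$, we get $FJ=AGA^\tp$ with $G$ a Schur function. Put $Z_{ij}=A(\lambda_i)A(\lambda_j)^*$. The first inequality in \eqref{eq:LMI} is the Pick condition for the row formed by the four entries of $A/\sqrt2$. The integral in \eqref{eq:residue} equals $\int f_A^\tp Gg_A\,z\bar b$, which gives \eqref{eq:Hankel}.

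\smallskip
\noindent\textsf{Sufficiency.} Factor $Z_{ij}=A_iA_j^*$ with $A_j$ of size $2\times r$. The first inequality and the Pick theorem for rows give $A\in H^\infty$ with $A(\lambda_j)=A_j$ and $\tr AA^*\le2$. Let $\varepsilon>0$, and write $AA^*+\varepsilon I=\Phi\Phi^*$ on $\T$ with $\Phi$ invertible in $H^\infty$. Then $\|f_A\|_2\le\|A^\tp f\|_2\le\|\Phi^\tp f\|_2$.

Let $F_0$ be a polynomial with the values $W_j$, and put $\varphi=\bar b\,\Phi^{-1}F_0J(\Phi^\tp)^{-1}$. By \eqref{eq:residue} and \eqref{eq:Hankel}, we have $|\int u^\tp\varphi v\,z|\le\|u\|_2\|v\|_2$ for all $u,v\in H^2(\C^2)$. The matrix Nehari theorem \cite{Pel} says that $\varphi+H^\infty$ then contains a function of norm at most one. So there is a Schur function $G\in b\varphi+bH^\infty$. The function $F=\Phi G\Phi^\tp J^*$ interpolates the data. For unit vectors $\xi$, \eqref{eq:adj} gives, on $\T$,
\[
|\langle F\xi,\xi\rangle|\le\tfrac12\big(\|\Phi^*\xi\|^2+\|\Phi^\tp J^*\xi\|^2\big)=\tfrac12\tr\Phi\Phi^*\le1+\varepsilon .
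\]
Let $\varepsilon\to0$ and apply Montel's theorem.
\end{proof}

\subsection{Examples attaining the bounds}

\begin{theorem}\label{thm:sharp}
Let $d\ge1$ and let $b$ be any finite Blaschke product of degree $N\ge2$. There is a problem $(b,F_0)$ with exactly one solution. This solution has degree $(N-1)d(2d-1)$, and it has no factorization as in \textup{(R2)} with polynomials of degree less than $(N-1)\binom d2$.
\end{theorem}

\begin{proof}
As before, let $b=z\beta$ and $n=N-1$.

\smallskip
\noindent\textsf{Step 1: complementary matrices.} For $K$ near $I$, let $U$ be the principal square root of $K(K^*)^{-1}$, let $H$ be the unique solution of $H+U^*HU=2I$, and put
\[
w=U^{-1}K,\qquad T=U^*H,\qquad L=U^*HU .
\]
From $(U^2)^*=K^{-1}U^{-2}K$ we get $U^*=K^{-1}U^{-1}K$. Hence $UwU^*=KU^*=w$. Since $K^*=U^{-2}K$, also $w^*=K^*(U^*)^{-1}=w$. The matrices $H,L,w$ are Hermitian and close to $I$, hence positive definite, and
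\[
\sA(T,L)=\begin{bmatrix}U^*\\I\end{bmatrix}H\begin{bmatrix}U&I\end{bmatrix},\qquad
\sB(K,w)=\begin{bmatrix}I\\-U\end{bmatrix}w\begin{bmatrix}I&-U^*\end{bmatrix}.
\]
These two matrices are positive semidefinite and their product is zero. The function $T=T(K)$ is a convergent power series in the entries of $K-I$ and $K^*-I$, with
\[
T(I+\kappa)=I+\tfrac12(\kappa^*-\kappa)+O(\|\kappa\|^2).
\]
If $\Omega$ is a unitary matrix near $I$, then $T(\Omega)=\Omega^*$.

\smallskip
\noindent\textsf{Step 2: an analytic disk.} Let $\mathcal W$ be the algebra of $M_d$-valued functions with absolutely convergent Fourier series, let $\mathcal W_+=\mathcal W\cap H^\infty$, and let $P_-$ be the projection onto the negative frequencies. The power series $T$ defines a smooth map near $I$ in $\mathcal W$. For constant matrices $K$ and $A$, consider the equation
\[
P_-T(K+g)=A\bar z,\qquad g\in z\mathcal W_+ .
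\]
At $(K,A,g)=(I,0,0)$ the derivative in $g$ is $g\mapsto g^*/2$, a real-linear isomorphism of $z\mathcal W_+$ onto $P_-\mathcal W$. By the implicit function theorem there is a small solution $g(K,A)$, continuous near $(I,0)$, with $g(K,0)=0$.

Fix a diagonal unitary $\Omega$ near $I$ with distinct diagonal entries, and a matrix $B$ to be chosen in Step 4. For small $\varepsilon>0$ put
\[
h=\Omega+g(\Omega,\varepsilon B),\qquad F=zT(h),\qquad k=\bar zh,\qquad L=L(h),\qquad w=w(h).
\]
Then $F,h\in\mathcal W_+$ and $F(0)=\varepsilon B$. Conjugation by $zI\oplus I$ shows that $\sA(F,L)$ and $\sB(k,w)$ are positive semidefinite on $\T$ with zero product. In particular $F$ is $\nu$-Schur. As $\varepsilon\to0$, we have $h\to\Omega$ and $T(h)\to\Omega^*$ in $\mathcal W$. Therefore, locally uniformly in $\xi\in\C$,
\begin{equation}\label{eq:scaling}
\varepsilon^{-1}F(\varepsilon\xi)\to B+\xi\Omega^*,\qquad h(\varepsilon\xi)\to\Omega .
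\end{equation}

\smallskip
\noindent\textsf{Step 3: uniqueness.} Put
\[
F_0=F(z^n),\quad L_0=L(z^n),\quad k_0=k(z^n)/|\pi_\beta|^2,\quad w_0=w(z^n)/|\pi_\beta|^2 .
\]
Then $\sA(F_0,L_0)\sB(k_0,w_0)=0$, and $k_0\in\bar\beta H^\infty$ by \eqref{eq:pi}. Let $F'=F_0+E$ be a solution of $(b,F_0)$, and let $L'$ be any Ando completion of $F'(\zeta)$. By \eqref{eq:pairing},
\[
0\le\tr\big(\sA(F',L')\sB(k_0,w_0)\big)=-2\re\tr(Ek_0).
\]
The right side has integral zero, so $\sA(F',L')\sB(k_0,w_0)=0$ almost everywhere. The diagonal blocks give $L'w_0=F'k_0$ and $(2I-L')w_0=(k_0F')^*$. Adding these, and subtracting the same identity for $F_0$, yields $Ek_0+(k_0E)^*=0$. Both $Ek_0$ and $k_0E$ lie in $zH^\infty$, so $Ek_0=0$. As $k_0$ is invertible on $\T$, we conclude that $E=0$ and $L'=L_0$.

So $F_0$ is the only solution, and $L_0$ is its only Ando completion. Taking $b=z^2$ and applying Theorem~\ref{thm:rational}, we see that $F$ and $L$ are rational.

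\smallskip
\noindent\textsf{Step 4: counting poles.} By Lemma~\ref{lem:denominator}, $a=pq^2\det V$ is a polynomial. By Lemma~\ref{lem:reflect} with $t=0$,
\begin{equation}\label{eq:dets}
\det F^\sim=\frac{a^2\det h}{pq^4},\qquad \det L=\frac a{q^2},
\end{equation}
where $a,p,q$ are evaluated at $(F,h,0)$. These identities hold on $\T$. After clearing denominators they are identities in $H^\infty$, so they hold in $\D$.

Take $B=C\diag(2,4,\dots,2^d)C^{-1}\Omega^*$ with $C$ invertible, and consider the points $(T,K,t)=(B+\xi\Omega^*,\Omega,0)$. There $\mu_i=2^i+\xi$, so the roots of $pq$ are the numbers $\xi_{ij}=-(2^i+2^j)/2$ with $i\le j$. They are simple, distinct and nonzero. Equation \eqref{eq:Sylvester} reads $X(V\Omega)+(V\Omega)X=2\Omega$, whence
\[
\det V=\frac1{\det\Omega}\,\det\left[\frac{2\Omega'_{ij}}{\mu_i+\mu_j}\right]_{i,j=1}^d,\qquad \Omega'=C^{-1}\Omega C .
\]
For $C=I$ we get $a=q^2$, which is nonzero at $\xi_{ii}$. For $i<j$, let $C$ be the rotation through $\pi/4$ in the coordinates $i,j$. Then $\Omega'_{ij}\Omega'_{ji}\ne0$, so $\det V$ has a double pole at $\xi_{ij}$, and $a(\xi_{ij})\ne0$. Each $a(\xi_{ij})$ is thus a nonzero rational function of $C$. Fix $C$ for which none of them vanishes.

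At $t=0$ the polynomials $a,p,q$ are homogeneous in $T$. By \eqref{eq:scaling}, \eqref{eq:dets} and Hurwitz's theorem, for small $\varepsilon$ the function $\det F^\sim$ has $d$ simple poles and $\binom d2$ poles of order four in $\D$. Likewise $\det L$ has $\binom d2$ distinct poles in $\D\setminus\{0\}$. Hence $\deg F_0=n\deg F\ge nd(2d-1)$, and equality holds by Theorem~\ref{thm:rational}.

Finally, suppose that $F_0$ is factored as in (R2) with polynomials of degree at most $m'$. Then $PP^*/|s|^2$ is an Ando completion of $F_0$, so $L_0=PP^\sim/(ss^\sim)$ by Step 3. The right side has at most $m'$ distinct poles in $\D\setminus\{0\}$, and $L_0=L(z^n)$ has at least $n\binom d2$. So $m'\ge n\binom d2$.
\end{proof}

\section{Rational $\nu$-inner functions}

We follow the terminology of \cite[Section 5]{ABDS}.

\begin{definition}\label{def:inner}
A matrix $T$ with $\nu(T)\le1$ is an \emph{extremal numerical contraction} if every Hilbert space operator $\left[\begin{smallmatrix}T&B\\0&C\end{smallmatrix}\right]$ of numerical radius at most one has $B=0$. A function $F\in H^\infty$ is \emph{$\nu$-inner} if $F(\zeta)$ is an extremal numerical contraction for almost every $\zeta\in\T$.
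\end{definition}

The first part of the next lemma is \cite[Lemma 5.3]{ABDS}, which is quoted there from a paper in preparation. We therefore give a proof. Recall that $\nu(T)\le1$ exactly when $I-\re(\omega T)\succeq0$ for all $\omega\in\T$.

\begin{lemma}\label{lem:defect}
Let $\nu(T)\le1$. Then $T$ fails to be extremal if and only if some vector $v\ne0$ satisfies $vv^*\preceq I-\re(\omega T)$ for all $\omega\in\T$. In that case $T$ has an Ando completion $L'$ such that the range of $\sA(T,L')$ contains $v\oplus0$ and $0\oplus v$.
\end{lemma}

\begin{proof}
If $v$ exists, a Schur complement shows that $\left[\begin{smallmatrix}T&2v\\0&0\end{smallmatrix}\right]$ has numerical radius at most one. Conversely, if $T$ is not extremal, compression gives a matrix $\left[\begin{smallmatrix}T&u\\0&c\end{smallmatrix}\right]$ of numerical radius at most one, with $u\in\C^d\setminus\{0\}$ and $c\in\C$. Since $1-\re(\omega c)\le2$, a Schur complement gives $I-\re(\omega T)\succeq uu^*/8$.

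For the last assertion, shrink $v$ so that $S=I-vv^*\succ0$. Then $\nu(S^{-1/2}TS^{-1/2})\le1$, so Proposition~\ref{prop:Ando} gives a Hermitian $M$ with $\left[\begin{smallmatrix}M&T\\T^*&2S-M\end{smallmatrix}\right]\succeq0$. Hence $\sA(T,M+vv^*)\succeq vv^*\oplus vv^*$.
\end{proof}

Property (R3) turns these pointwise defects into a single analytic one.

\begin{lemma}\label{lem:perturb}
Let $F$ be a rational $\nu$-Schur function satisfying \textup{(R3)}. If $F$ is not $\nu$-inner, there is a matrix polynomial $E$ with $E(0)\neq0$ such that $F+\theta E$ is $\nu$-Schur for every scalar Schur function $\theta$.
\end{lemma}

\begin{proof}
On $\T$, the function $\sA=\sA(F,L)$ is the restriction of a rational matrix function. Consider the homogeneous linear system
\[
\sA\xi=v\oplus0,\qquad \sA\eta=0\oplus v
\]
in the unknowns $(\xi,\eta,v)$. By Lemma~\ref{lem:defect} and (R3), it has a solution with $v\ne0$ at infinitely many points of $\T$. At all but finitely many points, its solution space is spanned by the values of a basis of solutions over the field $\C(z)$. So it has a polynomial solution with $v\not\equiv0$.

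On $\T$ we have $(\sA\xi)(\sA\xi)^*\preceq\langle\sA\xi,\xi\rangle\sA\preceq4\|\xi\|^2\sA$, and similarly for $\eta$. After multiplying the solution by a small constant, we get $\sA\succeq vv^*\oplus vv^*$ on $\T$. For $|c|\le1$, therefore,
\[
\sA(F+c\,vv^*,L)\succeq\begin{bmatrix}vv^*&c\,vv^*\\ \bar c\,vv^*&vv^*\end{bmatrix}\succeq0 .
\]
Take $E=z^evv^\sim$, with the integer $e$ chosen so that $E$ is a polynomial and $E(0)\ne0$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Every solvable $N$-point problem $(b,F_0)$ has a rational $\nu$-inner solution of degree at most $Nd(2d-1)$. If the solution is unique, it is rational and $\nu$-inner of degree at most $(N-1)d(2d-1)$.
\end{theorem}

\begin{proof}
The set
\[
\mathcal K=\{G(0):\ G\in H^\infty\text{ and }F_0+bG\text{ is $\nu$-Schur}\}
\]
is nonempty and convex, and it is compact by Montel's theorem. Choose $G_1$ such that $F_1=F_0+bG_1$ is $\nu$-Schur and $G_1(0)$ is an extreme point of $\mathcal K$. The $(N+1)$-point problem $(zb,F_1)$ is solvable. Let $F$ be the solution given by Theorem~\ref{thm:rational}. Then $\deg F\le Nd(2d-1)$, and $F=F_0+bG$ with $G(0)=G_1(0)$.

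If $F$ were not $\nu$-inner, Lemma~\ref{lem:perturb} would give $\nu$-Schur functions $F\pm bE$ with $E(0)\ne0$. Then $G_1(0)\pm E(0)\in\mathcal K$, contrary to the choice of $G_1$. So $F$ is a $\nu$-inner solution of $(b,F_0)$. The last assertion follows by combining this with (R1).
\end{proof}

We close with the approximation theorem. Part (i) sharpens \cite[Theorem 5.10]{ABDS}, and part (ii) extends \cite[Theorem 5.9]{ABDS} to all solvable problems.

\begin{theorem}\label{thm:Car}
\textup{(i)} For every $\nu$-Schur function $F$ and every $N\ge1$, there is a rational $\nu$-inner function $F_N$ of degree at most $Nd(2d-1)$ such that
\[
\nu\big(F(z)-F_N(z)\big)\le2|z|^N\qquad(z\in\D).
\]
\textup{(ii)} In the solution set of any solvable problem, with the compact-open topology, the rational $\nu$-inner solutions are dense and the $\nu$-inner solutions form a dense $G_\delta$.
\end{theorem}

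\begin{proof}
For (i), apply Theorem~\ref{thm:main} to $(z^N,F)$ and use the Schwarz lemma. If $F$ solves $(b,F_0)$, the same argument applied to $(z^jb,F)$, with $j\to\infty$, proves the density in (ii).

For the $G_\delta$ property, define on the numerical radius unit ball
\[
\psi(T)=\max\{\tr R:\ 0\preceq R\preceq I-\re(\omega T)\text{ for all }\omega\in\T\}.
\]
This function is bounded, concave and upper semicontinuous. By Lemma~\ref{lem:defect} it vanishes exactly at the extremal numerical contractions. Put $\Theta_\rho(F)=\int\psi(F(\rho\,\cdot))$ for $0<\rho\le1$. For $\rho<1$, the function $\Theta_\rho$ is upper semicontinuous in the compact-open topology. Jensen's inequality gives $\Theta_\rho\ge\Theta_1$, and Fatou's lemma gives $\limsup_{\rho\to1}\Theta_\rho\le\Theta_1$. So $\Theta_1=\inf_{\rho<1}\Theta_\rho$ is upper semicontinuous. The $\nu$-inner functions therefore form the $G_\delta$ set $\bigcap_j\{\Theta_1<1/j\}$.
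\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} Agler, J.; McCarthy, J. E. {\em Pick Interpolation and Hilbert Function Spaces}. American Mathematical Society, Providence, 2002.

\bibitem{ABDS} Ahmed, H.; Bhowmik, M.; Das, B. K.; Sau, H. {\em Interpolation, factorization, and approximation in the numerical radius unit ball}. arXiv preprint, November 2026.

\bibitem{AT} Anderson, W. N., Jr.; Trapp, G. E. {\em Shorted operators. II}. SIAM J. Appl. Math. 28 (1975), 60--71.

\bibitem{Ando} Ando, T. {\em Structure of operators with numerical radius one}. Acta Sci. Math. (Szeged) 34 (1973), 11--15.

\bibitem{BGR} Ball, J. A.; Gohberg, I.; Rodman, L. {\em Interpolation of Rational Matrix Functions}. Birkh\"auser, Basel, 1990.

\bibitem{BLN} Blomqvist, A.; Lindquist, A.; Nagamune, R. {\em Matrix-valued Nevanlinna--Pick interpolation with complexity constraint: an optimization approach}. IEEE Trans. Automat. Control 48 (2003), 2172--2190.

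\bibitem{BGL} Byrnes, C. I.; Georgiou, T. T.; Lindquist, A. {\em A generalized entropy criterion for Nevanlinna--Pick interpolation with degree constraint}. IEEE Trans. Automat. Control 46 (2001), 822--839.

\bibitem{Car} Carath\'eodory, C. {\em Theory of Functions of a Complex Variable}, Vol. 2. Chelsea, New York, 1954.

\bibitem{CL} Choi, M.-D.; Li, C.-K. {\em Numerical ranges and dilations}. Linear and Multilinear Algebra 47 (2000), 35--48.

\bibitem{CS} Cotlar, M.; Sadosky, C. {\em On the Helson--Szeg\H{o} theorem and a related class of modified Toeplitz kernels}. Proc. Sympos. Pure Math. 35, Part 1 (1979), 383--407.

\bibitem{Dou} Douglas, R. G. {\em On factoring positive operator functions}. J. Math. Mech. 16 (1966), 119--126.

\bibitem{FL} Friedland, S.; Li, C.-K. {\em On semidefinite programming characterizations of the numerical radius and its dual norm}. arXiv:2308.07287.

\bibitem{GS} Goldfarb, D.; Scheinberg, K. {\em Interior point trajectories in semidefinite programming}. SIAM J. Optim. 8 (1998), 871--886.

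\bibitem{JPZ} Jarnicki, M.; Pflug, P.; Zeinstra, R. {\em Geodesics for convex complex ellipsoids}. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 20 (1993), 535--543.

\bibitem{Lem} Lempert, L. {\em La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}. Bull. Soc. Math. France 109 (1981), 427--474.

\bibitem{Meg} Megretski, A. {\em H-infinity optimal decentralized matching model is not always rational}. arXiv:1305.5856.

\bibitem{Nev} Nevanlinna, R. {\em \"Uber beschr\"ankte Funktionen, die in gegebenen Punkten vorgeschriebene Werte annehmen}. Ann. Acad. Sci. Fenn. 13 (1919), no. 1.

\bibitem{Pel} Peller, V. V. {\em Hankel Operators and Their Applications}. Springer, New York, 2003.

\bibitem{PY} Pflug, P.; Youssfi, E. H. {\em Complex geodesics of the minimal ball in $\C^n$}. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (5) 3 (2004), 53--66.

\bibitem{Pick} Pick, G. {\em \"Uber die Beschr\"ankungen analytischer Funktionen, welche durch vorgegebene Funktionswerte bewirkt werden}. Math. Ann. 77 (1915), 7--23.

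\bibitem{RR} Rosenblum, M.; Rovnyak, J. {\em Hardy Classes and Operator Theory}. Oxford University Press, New York, 1985.

\bibitem{Web} Webster, S. M. {\em On the reflection principle in several complex variables}. Proc. Amer. Math. Soc. 71 (1978), 26--28.

\end{thebibliography}
\end{document}
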